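\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\check R}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\triangleright}

\title[Baxterizable quandles $\&$ trigonometric $R$-matrices]
{Baxterizable quandles, Drinfel'd twists $\&$ trigonometric $R$-matrices}
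\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Baxterization problem for finite faithful connected racks. The solution of the braid equation associated to such a rack is the limit of a regular solution of the Yang-Baxter equation with multiplicative spectral parameter if and only if the rack is an affine quandle on a $\Z[t]$-module $N$, and $N\oplus\widehat N$ is a direct sum of modules $\Z[t]/(n,1+t+\dots+t^{k-1})$. All the Baxterizations are found in closed form, and the result is carried over to the Drinfel'd twists of these racks. In particular, a finite simple quandle with more than two elements is Baxterizable precisely when it is affine over a field $\F_p(t)$, where $t$ has prime order $k$ and the residues $p$ and $-1$ generate $(\Z/k\Z)^\times$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent The Yang-Baxter equation comes in two forms. With a spectral parameter it produces commuting transfer matrices and integrable spin chains \cite{Baxter}, and without one it produces representations of the braid groups. Following a proposal of Drinfel'd \cite{Dr92}, a very large supply of solutions of the second kind has been built from maps of sets, by means of groups, racks and braces (see for instance \cite{ESS, Sol, AG, LV, DRS}). To use such a solution as the basis of an integrable spin chain one has to put the spectral parameter back. Jones \cite{Jones} called this step \emph{Baxterization}.

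Let us fix the terminology. A \emph{solution} is a pair $(X,r)$, where $X$ is a finite set and $r:X\times X\to X\times X$ is a bijection satisfying
\begin{equation}\label{braid}
r_1r_2r_1=r_2r_1r_2,\qquad r_1=r\times\id_X,\quad r_2=\id_X\times r.
\end{equation}
We write $r(a,b)=(\sigma_a(b),\tau_b(a))$, and $r$ is \emph{left non-degenerate} when all the $\sigma_a$ are bijective. We regard $r$ as an operator on $V\otimes V$, where $V=\C X$ has basis $(v_x)_{x\in X}$. A Baxterization of $r$ is a family of operators $\R(z)$ on $V\otimes V$ with
\begin{equation}\label{YBE}
\R_1(z)\,\R_2(zw)\,\R_1(w)=\R_2(w)\,\R_1(zw)\,\R_2(z),
\end{equation}
such that $\R(0)=r$ and $\R(1)$ is a non-zero scalar (Definition \ref{def:bax}). The last condition, known as regularity, is the one that yields a nearest-neighbour Hamiltonian. We do not ask $\R(z)$ to be a polynomial in $r$.

For involutive solutions the spectral parameter is easily restored, since $\id+ur$ solves the additive form of \eqref{YBE}. This is the starting point of the work of Doikou and Smoktunowicz \cite{DS}. For non-involutive solutions much less is known. The formulae of \cite{Jones, CGX} apply to special braid representations with few eigenvalues. Solutions with the symmetry of the double of a dihedral group were found in \cite{DIL, FDIL}, and they are related to the model of Fateev and Zamolodchikov \cite{FZ}. Braid representations of Gaussian type arise as limits of the generalized chiral Potts models \cite{BKMS, DJMM1, DJMM2}. The parametric solutions of \cite{Doi} remain maps of sets, and so address a different question. We are not aware of an earlier criterion that decides which racks can be Baxterized.

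Doikou, Rybo{\l}owicz and Stefanelli \cite[Theorem 2.15]{DRS}, building on \cite{Sol, LV}, describe every left non-degenerate solution as a twist of a rack, and they construct constant universal $\mathcal R$-matrices for both. In this paper we decide when a spectral parameter can be introduced, under the assumption that the rack is faithful and connected. These racks are the conjugacy classes that generate a finite group with trivial centre. They include all finite latin quandles, and all finite simple quandles with more than two elements.

Our main result is Theorem \ref{main}. It states that such a rack is Baxterizable if and only if it is an affine quandle, $b\tr a=b+t(a-b)$, on an abelian group $N$ with
\begin{equation}\label{criterion}
N\oplus\widehat N\ \cong\ \bigoplus_i\ \Z[t]\big/\big(n_i,\ 1+t+\dots+t^{k_i-1}\big)
\end{equation}
as $\Z[t]$-modules, where $\widehat N$ is the character group. Theorems \ref{existence} and \ref{complete} list all the Baxterizations. Thus no conjugacy class of a non-abelian finite simple group can be Baxterized, whereas the even-like subcodes of the Hamming and Golay codes, with $t$ the cyclic shift, can.

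The paper is organized as follows. Section \ref{sec2} is divided into three subsections. We recall racks and affine quandles, reduce the problem for a twisted solution to its rack (Proposition \ref{twist}), and extract a quadratic equation from the leading terms of \eqref{YBE} (Proposition \ref{quadratic}).

In Section \ref{sec3} we show that this equation forces the rack to be affine (Theorem \ref{affine}). The argument concerns a directed graph on $X$. The only non-elementary fact it uses is the list of simple groups of order less than $20000$.

In Section \ref{sec4} we introduce \emph{frames} of an affine quandle, construct an $R$-matrix from each frame, and prove that there are no others. The factors of our weights are of the kind that appear in the trigonometric limit of the chiral Potts models \cite{FZ, DJMM2}, and we do not claim these factors as new. The Yang-Baxter equation is proved directly, by Jimbo's method of intertwiners \cite{Jimbo}.

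In Section \ref{sec5} we show that frames exist exactly when \eqref{criterion} holds, classify the Baxterizable simple quandles (Theorem \ref{simple}), and give examples. Racks that are not faithful or not connected are not classified here.

\section{From set-theoretic solutions to Baxterized $R$-matrices}\label{sec2}

\noindent This section contains the definitions and two reductions. The first passes from a solution to its rack, and the second passes from \eqref{YBE} to a finite system of quadratic equations. In a group we write $x^y=y^{-1}xy$.

\subsection{Racks $\&$ affine quandles}

\begin{defn}
A \emph{rack} is a set $X$ with a binary operation $\tr$ for which every map $L_a:b\mapsto a\tr b$ is an automorphism of $(X,\tr)$. It is a \emph{quandle} if also $a\tr a=a$ for all $a$. It is \emph{faithful} if $a\mapsto L_a$ is injective, and \emph{connected} if the group $G$ generated by the $L_a$ is transitive on $X$. Its solution is $r_\tr(a,b)=(b,b\tr a)$.
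\end{defn}

Let $X$ be a finite faithful connected rack with $|X|>1$. Since $uL_au^{-1}=L_{u(a)}$ for $u\in G$, the centre of $G$ is trivial, and $a\mapsto L_a^{-1}$ identifies $X$ with a conjugacy class generating $G$. We always make this identification, so that
\[
r_\tr(x,y)=(y,x^y).
\]

\begin{lemma}\label{basic}
Let $N$ be the subgroup of $G$ generated by all $xy^{-1}$ with $x,y\in X$. Then $N=[G,G]$, and $N$ is transitive on $X$. Each $y\in X$ acts without non-trivial fixed points on the centre $Z(N)$, and on every abelian quotient of $N$ by a normal subgroup of $G$.
\end{lemma}
\begin{proof}
The subgroup $N$ is normal, lies in $[G,G]$, and $G=\langle y\rangle N$. This gives the first two claims. A fixed point of $y$ in $Z(N)$ is central in $G$. Finally, $N$ is generated by the elements $y^ny^{-1}=n^{-1}(yny^{-1})$, $n\in N$. Hence the endomorphism $n\mapsto n^{-1}(yny^{-1})$ of an abelian quotient is surjective, and so injective.
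\end{proof}

\begin{exa}
Let $N$ be a finite abelian group and $t\in\Aut(N)$, with $1-t$ invertible. The operation $b\tr a=b+t(a-b)$ makes $N$ a faithful connected quandle, the \emph{affine quandle} $\Aff(N,t)$. Throughout, this notation includes the assumption on $1-t$.
\end{exa}

\subsection{Baxterizations $\&$ Drinfel'd twists}

\begin{defn}\label{def:bax}
A \emph{Baxterization} of a solution $(X,r)$ is a holomorphic function $\R$ with values in $\End(V\otimes V)$, defined on a connected open subset of $\C$ containing $0$ and $1$, such that \eqref{YBE} holds for $z,w$ near $0$, $\R(0)=r$, and $\R(1)$ is a non-zero scalar. A rack is \emph{Baxterizable} if $r_\tr$ has a Baxterization.
\end{defn}

\begin{rem}
The definition covers the trigonometric solutions, that is, those rational in $z$. Solutions rational in an additive variable $u$, equal to $\id$ at $u=0$ and to $r$ at $u=\infty$, occur only for involutive $r$. Indeed, the Yang-Baxter equation with arguments $u,0,-u$ shows that $\R(u)\R(-u)$ is scalar, and hence so is $r^2$.
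\end{rem}

Putting $w=0$, or $z=0$, in \eqref{YBE} gives
\begin{equation}\label{natural}
\R_1(z)\,r_2r_1=r_2r_1\,\R_2(z),\qquad r_1r_2\,\R_1(z)=\R_2(z)\,r_1r_2 .
\end{equation}

Let $(X,r)$ be left non-degenerate, and put $J(a,b)=(a,\sigma_a(b))$. By \cite[Lemma 2.12 and Theorem 2.15]{DRS} we have $JrJ^{-1}=r_\tr$ for a rack $(X,\tr)$, which we call the \emph{rack of $r$}. Moreover each $\sigma_a$ is an automorphism of this rack, and $\sigma_a\sigma_b=\sigma_{\sigma_a(b)}\sigma_{\tau_b(a)}$.

\begin{pro}\label{twist}
A function $\R$ is a Baxterization of $r$ if and only if $\R'=J\R J^{-1}$ is a Baxterization of $r_\tr$ and the following hold:
\begin{enumerate}
\item $\R(z)$ preserves the span of $\{v_a\otimes v_b:\sigma_a\sigma_b=\pi\}$, for every permutation $\pi$ of $X$;
\item $\R'(z)$ commutes with $\sigma_a\otimes\sigma_a$, for every $a\in X$.
\end{enumerate}
\end{pro}
\begin{proof}
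Let $\R$ be a Baxterization of $r$. The first component of $r_1r_2(a,b,c)$ is $\sigma_a\sigma_b(c)$, so the second identity in \eqref{natural} gives (1). The first two components of $r_2r_1(a,b,c)$ form the pair $J^{-1}(\sigma_a\times\sigma_a)J(b,c)$. Applying the functional $v_x\mapsto1$ to the third tensor factor in the first identity of \eqref{natural} therefore gives (2).

Now let $\R$ be any function satisfying (1) and (2), and put $J_3(a,b,c)=(a,\sigma_a(b),\sigma_a\sigma_b(c))$. Then (1) gives $J_3\R_1J_3^{-1}=\R'_1$, and (2) gives $J_3\R_2J_3^{-1}=\R'_2$. Hence \eqref{YBE} holds for $\R$ if and only if it holds for $\R'$. The conditions at $0$ and $1$ also correspond.
\end{proof}

\subsection{The leading terms}

\noindent From here to the end of Section \ref{sec3}, $X$ is a finite faithful connected rack with $|X|>1$, and $\R$ is a Baxterization of $r=r_\tr$. Put
\[
T(z)=r^{-1}\R(z)=\id+\sum_{j\geq1}T^{(j)}z^j .
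\]
The identities \eqref{natural} also hold for $T$. Using them to move all factors $r_i$ to the left, we rewrite \eqref{YBE} as
\begin{equation}\label{TTT}
T_1(w)\,\big(r_2^{-1}T_1(zw)r_2\big)\,T_2(z)=T_2(z)\,\big(r_1^{-1}T_2(zw)r_1\big)\,T_1(w).
\end{equation}
We have $r_2r_1(x,y,x')=(y,x',x^{yx'})$ and $r_1r_2(x,y,x')=(x',x^{x'},y^{x'})$. So \eqref{natural} says that $T$ preserves the product $xy\in G$ of a pair and commutes with simultaneous conjugation by $G$. Thus $T(v_x\otimes v_y)$ is a combination of vectors $v_{xg^{-1}}\otimes v_{gy}$ with $g\in N$. We call $g$ the \emph{label} of the corresponding matrix entry.

Let $N^{(j)}$ be the subgroup generated by the labels of the non-zero entries of $T^{(1)},\dots,T^{(j)}$, with $N^{(0)}=1$. These subgroups are normal in $G$. Their union is $N$. Indeed, entries of $T$ with labels outside the union vanish identically, while $T(1)$ is a non-zero multiple of $r^{-1}$, whose labels are all the $xy^{-1}$.

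For $1\neq g\in N$, let $d(g)$ be the least $j$ with $g\in N^{(j)}$, and let $H_g(x,y)$ be the coefficient of $v_{xg^{-1}}\otimes v_{gy}$ in $T^{(d(g))}(v_x\otimes v_y)$. It is zero unless $x,y,xg^{-1},gy$ all lie in $X$. Put
\[
S=\{g\in N\setminus\{1\}: H_g\neq0\}.
\]
This set is closed under conjugation by $G$, and it generates $N$.

For $g\in S$ let $\cE_g$ and $\cF_g$ be the spaces of functions on $G$ spanned by the rows $H_g(x,\cdot)$ and by the columns $H_g(\cdot,x')$, respectively. The rule
$\langle H_g(x,\cdot),H_g(\cdot,x')\rangle=H_g(x,x')$
defines a perfect pairing between them. The action $(u\cdot f)(x)=f(x^u)$ of $u\in G$ maps $\cE_g$ to $\cE_{ugu^{-1}}$ and $\cF_g$ to $\cF_{ugu^{-1}}$, and it preserves the pairings.

\begin{pro}\label{quadratic}
For all $g,s\in S$, $e\in\cE_g$, $f\in\cF_s$ and $y\in X$,
\begin{equation}\label{EF}
e(y)f(gy)-e(ys^{-1})f(y)=\delta_{s,g}\,\langle e,f\rangle-\delta_{s,g^y}\,\langle e,y\cdot f\rangle .
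\end{equation}
\end{pro}
\begin{proof}
In \eqref{TTT}, take the coefficient of $w^{d(g)}z^{d(s)}$ in the entry from $(x,y,x')$ to $(xg^{-1},gys^{-1},sx')$. Suppose that the factors with arguments $w,z,zw$ contribute the orders $i,j,k$. Then $i+k=d(g)$ and $j+k=d(s)$. The change in the first tensor factor shows that $g\in N^{(\max(i,k))}$, and the change in the third shows that $s\in N^{(\max(j,k))}$. Hence $k=0$, or else $i=j=0$.

An entry of $T$ with label $g$ at $(x,x')$ gives the entry of $r_2^{-1}T_1r_2$ that sends $(x,y,x')$ to $(xg^{-1},gyg^{-1},gx')$. An entry with label $s$ at $(x^y,x')$ gives the entry of $r_1^{-1}T_2r_1$ that sends $(x,y,x')$ to $(xys^{-1}y^{-1},y,sx')$. As $d$ is constant on conjugacy classes, we obtain
\[
H_g(x,y)H_s(gy,x')-H_g(x,ys^{-1})H_s(y,x')=\delta_{s,g}H_g(x,x')-\delta_{s,g^y}H_s(x^y,x').
\]
This is \eqref{EF} for $e=H_g(x,\cdot)$ and $f=H_s(\cdot,x')$, and the general case follows by linearity.
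\end{proof}

Equation \eqref{EF} has the shape of the usual cross relation in the Drinfel'd double of a Nichols algebra, but we shall not need that theory.

\section{Baxterizable racks are affine}\label{sec3}

\noindent The aim of this section is to prove that $N$ is abelian and that $X$ is a coset of $N$. In the first subsection we encode the supports of the spaces $\cE_g$ and $\cF_g$ in a directed graph, and divide the conjugacy classes in $S$ into two types. In the second we exclude one type. In the third we show that the elements of $S$ commute.

\subsection{The graph of a Baxterization}

For $g\in S$, a \emph{$\theta$-pair} is a pair $e\in\cE_g$, $f\in\cF_g$ with $g\cdot e=\theta^{-1}e$, $g\cdot f=\theta f$ and $\langle e,f\rangle=1$. One exists for every eigenvalue $\theta$ of $g$ on $\cF_g$. Given a $\theta$-pair, we put
\[
P(y)=e(y)f(gy).
\]

\begin{lemma}\label{P}
If $y\in X$ does not commute with $g$, then
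\begin{equation}\label{rec}
P(y)=1+\theta P(g^{-1}y),\qquad P(g^{-1}y)=1+\theta P(y).
\end{equation}
In particular $\theta\neq1$, and $P(y)=P(g^{-1}y)\neq0$ if $\theta\neq-1$. If $y$ commutes with $g$, then all functions in $\cE_g$ and $\cF_g$ vanish at $y$.
\end{lemma}
\begin{proof}
We have $e(yg^{-1})=\theta e(g^{-1}y)$ and $f(yg)=\theta f(gy)$. The first identity is then \eqref{EF} for $e$ and $f$, and the second is \eqref{EF} for $e$ and $y^{-1}\cdot f\in\cF_{g^y}$. Their sum and difference give the next two assertions. Here we use that some $y\in X$ does not commute with $g$, since $Z(G)=1$. If $y^g=y$, evaluation at $y$ is a $g$-invariant functional, and it is zero because $1$ is not an eigenvalue.
\end{proof}

For $y\in X$ put
\[
A(y)=\{g\in S: e(y)\neq0\text{ for some }e\in\cE_g\},\quad
B(y)=\{g\in S: f(y)\neq0\text{ for some }f\in\cF_g\}.
\]
Then $A(y^u)=A(y)^u$ and $B(y^u)=B(y)^u$. In particular these sets are invariant under conjugation by $y$, and their sizes do not depend on $y$. If $g\in A(y)$ then $gy\in X$, and if $g\in B(y)$ then $g^{-1}y\in X$. We draw an \emph{arrow} $c\to gc$, with label $g$, whenever $g\in A(c)$.

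\begin{lemma}\label{graph}
Let $c,b\in X$ and $g=bc^{-1}$.
\begin{enumerate}
\item $A(c)\cup B(c)$ is the set of elements of $S$ that do not commute with $c$.
\item $g\in A(c)$ if and only if $g\in B(b)$.
\item If $c\to b$, then $A(c)\setminus\{g,g^c\}\subseteq A(b)$ and $B(b)\setminus\{g,g^c\}\subseteq B(c)$.
\item The graph is strongly connected.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{rec}, the numbers $P(y)$ and $P(g^{-1}y)$ are not both zero. So (1) follows from Lemma \ref{P}.

Note that $g^b=g^c$. Equation \eqref{EF} at $y=c$ shows that
\begin{equation}\label{complete-square}
g\in A(c),\quad s\in B(b)\setminus\{g,g^c\}\quad\Longrightarrow\quad s\in B(c),\quad g\in A(cs^{-1}).
\end{equation}
Thus $g\in A(c)$ implies the second inclusion in (3). If $g\in B(b)$, then $g^b\in B(b)$ and $c=b(g^b)^{-1}$, and \eqref{EF} at $y=b$ with $f\in\cF_{g^b}$ gives the first inclusion.

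Suppose that $g\in A(c)$ and $g\notin B(b)$. Then also $g^c\notin B(b)$, so $B(b)\subseteq B(c)$, and equality holds by size. Hence $g\notin B(c)$ and $P(c)=P(g^{-1}c)=0$, which is impossible. In the same way, $g\in B(b)$ and $g\notin A(c)$ would give $A(c)=A(b)$ and $P(b)=P(c)=0$. This proves (2) and (3).

Let $Y$ be the weak component of $c$. Its stabilizer in $G$ contains $Y$, and therefore contains the subgroup $L$ generated by $A(c)\cup B(c)$. By (1), $L$ is normalized by $c$ and by every element of $S$, so it is normal in $G$. The image of $c$ is central in $G/L$, so $L\supseteq N$ and $Y=X$. Finally, a finite vertex-transitive graph that is weakly connected is strongly connected.
\end{proof}

\begin{defn}
A $G$-conjugacy class $S_0\subseteq S$ is \emph{full} if $S_0\subseteq A(y)\cap B(y)$ for all $y\in X$. It is \emph{split} if $S_0\cap A(y)\cap B(y)=\emptyset$ for all $y\in X$.
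\end{defn}

\begin{lemma}\label{dichotomy}
Every $G$-class in $S$ is full or split. A class of elements of odd order is full.
\end{lemma}
\begin{proof}
Fix $g\in S$ and let $Y=\{y:g\in A(y)\cap B(y)\}$. By Lemma \ref{graph}(4), the first claim follows if $Y$ contains all the predecessors $cs^{-1}$, $s\in B(c)$, of each $c\in Y$.

Since $g,g^c\in B(c)$, Lemma \ref{graph}(3) gives $B(gc)=B(c)$. For $s\notin\{g,g^c\}$, apply \eqref{complete-square} to the arrows $c\to gc$ and $g^{-1}c\to c$. It gives $g\in A(cs^{-1})$ and $g\in A(g^{-1}cs^{-1})$, so $cs^{-1}\in Y$.

The two remaining predecessors, $g^{-1}c$ and $cg^{-1}$, are conjugate under $g$. So it is enough to find a $\theta$-pair with $P(g^{-2}c)\neq0$. Any pair with $\theta\neq-1$ will do. If there is none, $g$ acts as $-1$ on $\cE_g$ and $\cF_g$, and a generic pair has $P(c)\neq0$. Then \eqref{rec} gives $P(g^{-2}c)=P(c)$.

If $g$ has odd order, then $\theta\neq-1$, and $Y\neq\emptyset$ by Lemma \ref{P}.
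\end{proof}

\subsection{Split classes do not occur}

For an arrow $c\to b$ with label $g$ we write
\[
l=cgc^{-1}\in A(c),\qquad m=bgb^{-1}=glg^{-1}\in B(b).
\]

\begin{lemma}\label{square}
Let $c\to b$ have label $g$, and let $s\in S$ not commute with $g$.
\begin{enumerate}
\item If $s\in A(c)\setminus\{l\}$, then $gsg^{-1}\in A(b)$. Moreover $gsg^{-1}\in B(c)$ or $gsg^{-1}=g^{sc}$.
\item If $s\in B(b)\setminus\{m\}$, then $s^g\in B(c)$. Moreover $s^g\in A(b)$ or $s^g=g^{s^{-1}b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma \ref{graph}(1)--(3) repeatedly. Put $u=gsg^{-1}$ and $a=gsc=ub$. Since $g\notin\{s,s^c\}$, we have $g\in A(sc)$, so there are arrows $c\to sc\to a$. Conjugating $c\to b$ by $b$ gives an arrow $gcg^{-1}\to b$ with label $m$. As $u\in A(gcg^{-1})\setminus\{m,g\}$, we get $u\in A(b)$, and so $u\in B(a)$.

If $u\neq g^{sc}$, it follows that $u\in B(sc)$. Then $u\in B(c)$ unless $u=s^c$, that is, unless $s$ commutes with $cg$. But the arrow $c\to cg$ has label $l$, and $s\notin\{l,g\}$. So $s\in A(cg)$, and $s$ does not commute with $cg$. This proves (1).

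The properties used are preserved when all arrows are reversed and all labels inverted. This symmetry turns (1) into (2).
\end{proof}

Assume now that $S_0$ is a split class, and let $N_0$ be the normal subgroup it generates. For $g\in S_0$ let $\Omega(g)$ be the set of elements of $S_0$ that do not commute with $g$.

Since $N$ is transitive on $X$, the numbers $|A(y)\cap C|$ and $|B(y)\cap C|$ do not depend on $y$, for every $N$-conjugacy class $C\subseteq S$. Together with Lemma \ref{graph}(3), this has two consequences for an arrow $c\to b$ with label $g$.
\begin{enumerate}[(a)]
\item If $C$ contains neither $g$ nor $g^c$, then $A(c)\cap C=A(b)\cap C$ and $B(c)\cap C=B(b)\cap C$.
\item If $g\in S_0$, then each of $A(b)\setminus A(c)$ and $B(c)\setminus B(b)$ has two elements, one $N$-conjugate to $g$ and the other to $g^c$. The intersection of these two sets is $\Phi=S_0\cap B(c)\cap A(b)$.
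\end{enumerate}

\begin{lemma}\label{nine}
The set $S_0$ commutes elementwise with $S\setminus S_0$, the group $N_0$ is not abelian, and $|\Omega(g)|\leq9$ for $g\in S_0$.
\end{lemma}
\begin{proof}
Let $s\in S_0$ and $g\in S\setminus S_0$, and choose $c$ with $s\in A(c)$. If $g$ commutes with $c$, then by (a) it commutes with $sc$, and so with $s$. Otherwise we may assume $g,s\in A(c)$, after replacing $c$ by $g^{-1}c$ if necessary. If $gs\neq sg$, Lemma \ref{square}(1) and (a) put $gsg^{-1}$ in $A(c)\cap B(c)$, which is impossible.

If $N_0$ were abelian, each $g\in S_0$ would now be an $N$-class by itself. This contradicts $g\in A(c)\setminus A(b)$ for an arrow with label $g$.

For an arrow with label $g\in S_0$, let $\kappa$ and $\kappa'$ count the $s\in\Omega(g)$ for which the last alternative holds in Lemma \ref{square}(1) and (2), respectively. In the first case, the arrow $b\to a$ with label $u$ in the proof of that lemma determines $g=aua^{-1}$, and hence $c$ and $s$. So the average of $\kappa$ over all arrows with label in $S_0$ is at most $1$. The same holds for $\kappa'$, and we fix an arrow with $\kappa+\kappa'\leq2$.

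Let $\varepsilon=1$ if $l\in\Omega(g)$, and $\varepsilon=0$ otherwise. The conditions $l\in\Omega(g)$, $m\in\Omega(g)$ and $g^c\in\Omega(g)$ are equivalent, and $g^c\in A(c)\cap B(b)$. Lemma \ref{square} therefore gives
\[
\big|\Omega(g)\cap(A(c)\cup B(b))\big|\leq(|\Phi|+\kappa+\varepsilon)+(|\Phi|+\kappa'+\varepsilon)-\varepsilon\leq2|\Phi|+3 .
\]
Any other element of $\Omega(g)$ fails to commute with $c$ or with $b$. It lies in the union of the two sets in (b), which has $4-|\Phi|$ elements. Hence $|\Omega(g)|\leq|\Phi|+7\leq9$.
\end{proof}

\begin{lemma}\label{ten}
In a non-abelian finite simple group $\Gamma$, every $g\neq1$ fails to commute with at least $10$ of its conjugates.
\end{lemma}
\begin{proof}
Let $C$ be the class of $g$, let $\Omega\subseteq C$ be the non-empty set in question, and suppose $|\Omega|\leq9$. Every element of $C$ lies in $\Omega$ or normalizes it, so $\Omega$ generates $\Gamma$. Thus the centralizer of $g$ acts faithfully on $\Omega$, where it commutes with a permutation without fixed points. Its order is therefore at most $2^4\cdot4!=384$.

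Each element of $C\setminus\Omega$ moves at least two elements of $\Omega$, and each element of $\Omega$ is moved by at most $8$ elements of $C\setminus\{g\}$. Hence $|C|\leq1+9+36=46$ and $|\Gamma|<20000$.

So $\Gamma$ is $\mathrm{PSL}_2(q)$ with $q\leq31$, or one of $A_7$, $\mathrm{PSL}_3(3)$, $\mathrm{PSU}_3(3)$, $M_{11}$ \cite{Atlas}. Their non-trivial classes of size at most $46$ have sizes $12,15,20$ in $A_5$, sizes $21,24,42$ in $\mathrm{PSL}_2(7)$, and sizes $40,45$ in $A_6$. For the size $12$ we have $|\Omega|=10$. In the other cases $|\Omega|\geq|C|-|\Gamma|/|C|+1\geq12$.
\end{proof}

\begin{pro}\label{nosplit}
Every $G$-class in $S$ is full.
\end{pro}
\begin{proof}
Let $S_0$ be split. By Lemma \ref{nine}, the $N$-classes in $S_0$ are $N_0$-classes, $Z(N_0)\subseteq Z(N)$, and
\[
\bar N=N/C_N(N_0)\cong N_0/Z(N_0)
\]
is not cyclic. Let $C_j$, $j\in\Z/\nu\Z$, be the $N$-classes in $S_0$, numbered so that $C_j^{\,y}=C_{j+1}$ for $y\in X$. Fix an arrow $c\to b$ with label $g\in C_0$.

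\smallskip
\noindent\emph{The case $\nu=1$.} Here $c$ acts trivially on the abelianization of $\bar N$. By Lemma \ref{basic} the group $\bar N$ is perfect, so it has a non-abelian simple quotient. The image of $S_0$ in this quotient contradicts Lemmas \ref{nine} and \ref{ten}.

\smallskip
From now on $\nu\geq2$. No element of $X$ commutes with an element of $S_0$. So each $s\in S_0$ has a \emph{sign} at each $y\in X$, according to whether it lies in $A(y)$ or in $B(y)$. The two sets in (b) coincide, and $\Phi\cap C_0$ consists of one element $g_*$. An element of $\Omega(g)\cap C_0$ lies in $A(c)$, in $B(b)$ or in $\Phi$. By Lemma \ref{square} it equals $g^{-1}g_*g$, $gg_*g^{-1}$ or $g_*$, respectively. Thus
\begin{equation}\label{three}
|\Omega(g)\cap C_0|\leq3 .
\end{equation}

\noindent\emph{The case $\nu=2$.} By \eqref{three}, the elements of $C_0$ act on $C_0$ all trivially, all as transpositions, or all as $3$-cycles. The permutation group they generate is therefore the direct product of the symmetric groups, or of the alternating groups, of its orbits. It preserves the non-commuting graph on $C_0$, whose vertices have degree at most $3$. A point in a non-trivial orbit has a neighbour, and so no orbit has more than four points. Hence $\langle C_0\rangle$ is soluble, and so is $N_0=\langle C_0\rangle\langle C_1\rangle$.

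On the abelianization of $\bar N$, the element $c^2$ acts trivially and $c$ has no non-trivial fixed point. So $c$ acts by inversion, and the abelianization is cyclic of odd order, generated by $g$. Let $K$ be the largest metabelian quotient of $\bar N$, and let $D=[K,K]$. Then $D\neq1$ and $D=[D,g]$. Thus $g$ induces on $D$ an automorphism of odd order without non-trivial fixed points, which forces $|D|\geq4$. The class of $g$ in $K$ is $gD$, and $g$ commutes with no other element of it. By \eqref{three}, $|D|=4$ and $C_0$ maps bijectively onto $gD$. Its conjugate $C_1$ then embeds in $K$ too.

The element $g^3$ is central in $K$, so it centralizes $S_0$ and lies in $Z(N)$. It is the cube of every element of $C_0$, so it is fixed by $c^2$. By Lemma \ref{basic}, $c$ inverts $g^3$, and $\langle g^3\rangle$ contains no involution. Thus $g$ has odd order, contrary to Lemma \ref{dichotomy}.

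\smallskip
\noindent\emph{The case $\nu\geq3$.} By (a), the elements of $C_{-1}$ have the same signs at $c$ and at $b$. So $l\neq m$, and both lie in $\Omega(g)$. As $\Phi\cap C_{-1}=\emptyset$ and $C_{-1}\neq C_1$, Lemma \ref{square} gives
\[
\Omega(g)\cap C_{-1}=\{l,m\}.
\]
Every $y\in X$ is an end of an arrow with label $g$. Hence, for every $y$, this pair contains $ygy^{-1}$, and its two elements have opposite signs at $y$. The corresponding statement holds for every element of $S_0$.

The non-commuting graph between $C_{-1}$ and $C_0$ is invariant under $N$, and the two classes have equal size. So it is a union of cycles. Along a cycle the signs of the vertices in $C_{-1}$ alternate, and their number is even. The element $g$ acts on its own cycle as a reflection, and it moves only two vertices in $C_{-1}$. So there are at most three such vertices, and hence exactly two. The cycle is $g,l,g',m$, where $g'=g^l$ and opposite vertices commute.

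We have $\{ygy^{-1},yg'y^{-1}\}=\{l,m\}$, so $g$ and $g'$ have opposite signs at every $y$. Therefore $g'=g_*$. The vertex opposite to $g$ in its cycle between $C_0$ and $C_1$ also has the opposite sign at every $y$, so it is $g_*$ as well. Thus every $s\in S_0$ has a single opposite $s'$. The element $\zeta(s)=s^{-1}s'\neq1$ satisfies $\zeta(s^u)=\zeta(s)^u$ for $u\in G$.

Now $\zeta(g)=g^{-1}g^l$ and $\zeta(l)=l^{-1}l^g=\zeta(g)^{-1}$. The element $l$ commutes with $\zeta(l)$, and it inverts $\zeta(g)$ because it swaps $g$ and $g'$. Hence $\zeta(g)^2=1$ and $\zeta(g)=\zeta(l)=\zeta(m)$. For every $y\in X$ we get $y\zeta(g)y^{-1}=\zeta(ygy^{-1})=\zeta(g)$. This contradicts $Z(G)=1$.
\end{proof}

\subsection{The labels commute}

By Proposition \ref{nosplit} we have $SX\subseteq X$, so $X=Ny$ for every $y\in X$. Since $N$ is transitive on $X$, it follows that $C_N(y)=1$. Also, no $g\in S$ is $N$-conjugate to $g^y$, for otherwise $g$ would commute with an element of $yN=X$.

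Putting $y=xs$ in \eqref{EF}, we obtain for $g,s\in S$, $e\in\cE_g$, $f\in\cF_s$ and $x\in X$
\begin{equation}\label{flat}
e(xs)f(gxs)=e(x)f(xs)\qquad\text{if } s\notin\{g,g^x\}.
\end{equation}

\begin{lemma}\label{cube}
If $g,s\in S$ do not commute, then $s$ is $N$-conjugate to $g^y$ for $y\in X$.
\end{lemma}
\begin{proof}
Suppose not. We first find $c\in X$ with $cgc^{-1}\notin\{s,s^g\}$. If there is none, the $N$-class of $ygy^{-1}$ is $\{s,s^g\}$, and so the $N$-class of $g$ is $\{g,g^s\}$. Put $\zeta=g^{-1}g^s=(s^{-1}s^g)^{-1}$. Then $s$ both centralizes and inverts $\zeta$. So $\zeta^2=1$, and the two classes are $\{g,g\zeta\}$ and $\{s,s\zeta\}$. Conjugation by $y$ maps one to the other and hence fixes $\zeta$, contrary to $C_N(y)=1$.

Choose a $\theta$-pair $e,f$ for $g$ such that $e$ vanishes nowhere on $X$. Any pair with $\theta\neq-1$ has this property. If there is no such pair, a generic pair has it, because the class of $g$ is full. Choose also $f_0\in\cF_s$ vanishing nowhere on $X$, and put $h(x)=f_0(xs)$.

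Apply \eqref{flat} to $f_0$ together with $e$ at $x=c$ and at $x=cg$, with $c\cdot e$ at $x=c$, and with $gc\cdot e$ at $x=gc$. Our assumptions on $s$ and $c$ allow all four, and they give
\begin{align*}
e(cs)\,h(gc)&=e(c)\,h(c), & e(cgs)\,h(gcg)&=e(cg)\,h(cg),\\
e(sc)\,h(cg)&=e(c)\,h(c), & e(sgc)\,h(gcg)&=e(gc)\,h(gc).
\end{align*}
Eliminating $h$, and using $e(gc)=\theta e(cg)$, we find
\[
\frac{e(sgc)}{e(cgs)}=\theta\,\frac{e(sc)}{e(cs)} .
\]
Since $g^s\notin\{g,g^{cs}\}$, we may also apply \eqref{flat} to $e$ and $s^{-1}\cdot f\in\cF_{g^s}$ at $x=cs$. This gives
\[
e(cgs)f(sgcg)=e(cs)f(scg).
\]
Multiplying the last two equations, and using $f(xg)=\theta f(gx)$, we get $P(sgc)=\theta P(sc)$.

The element $cg$ satisfies the same condition as $c$, so also $P(sgcg)=\theta P(scg)$. But $P(xg)=P(gx)=1+\theta P(x)$ for $x\in X$, by \eqref{rec}. Hence $1+\theta^2P(sc)=\theta+\theta^2P(sc)$. So $\theta=1$, contrary to Lemma \ref{P}.
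\end{proof}

\begin{thm}\label{affine}
Every Baxterizable finite faithful connected rack is an affine quandle.
\end{thm}
\begin{proof}
Suppose that $g,s\in S$ do not commute. Let $C$ be the $N$-class of $g$, and fix $y\in X$. By Lemma \ref{cube}, applied in both orders, $s\in C^y$ and $C^{y^2}=C$. The same lemma shows that $C$ and $C^y$ are commutative sets, and that they commute with the rest of $S$. So $L=\langle C\rangle\langle C^y\rangle$ is a product of two abelian normal subgroups, and it is nilpotent of class two. Moreover $C$ and $C^y$ are $L$-classes. In the abelian group $L/Z(L)\cong N/C_N(L)$, the element $y$ therefore swaps the images of $g$ and $s$. By Lemma \ref{basic} we get $gs\in Z(L)$, so $g$ and $s$ commute after all.

Thus $N$ is abelian, and we write it additively. Fix $y_0\in X$, put $t(n)=n^{y_0}$, and identify $n\in N$ with $ny_0\in X$. Then $b\tr a=b+t(a-b)$, and $1-t$ is invertible by Lemma \ref{basic}.
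\end{proof}

\section{Frames $\&$ trigonometric $R$-matrices}\label{sec4}

\noindent In this section $X=\Aff(N,t)$ and $r=r_\tr$. We first expand $r$ in a basis of Weyl operators and define frames. We then build a Baxterization from each frame, and show that every Baxterization arises in this way.

\subsection{The Weyl operators of an affine quandle}

Let $M=N\oplus\widehat N$, written additively, with $t(g,\chi)=(tg,\chi\circ t^{-1})$. Then $1-t$ is invertible on $M$. For $\lambda=(g,\chi)$ and $\mu=(h,\psi)$ put
\[
Q(\lambda,\mu)=\chi(h)\,\psi(-t^{-1}g).
\]
This is a non-degenerate $t$-invariant bicharacter, and
\begin{equation}\label{Qt}
Q(t\lambda,\mu)=Q(\mu,\lambda)^{-1}.
\end{equation}
Define operators on $V$ and on $V\otimes V$ by
\[
E_\lambda v_y=\chi(y)\,v_{y+g},\qquad F_\lambda v_x=\chi(t^{-1}g-x)\,v_{x-t^{-1}g},\qquad U_\lambda=F_\lambda\otimes E_\lambda .
\]
Both $(E_\lambda)$ and $(F_\lambda)$ are bases of $\End(V)$. The $U_\lambda$ form a basis of the space of operators that preserve $tx+y$ and commute with simultaneous translations. On $V^{\otimes3}$ we write $U^1_\lambda=U_\lambda\otimes\id$ and $U^2_\lambda=\id\otimes U_\lambda$.

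\begin{lemma}\label{weyl}
For all $\lambda,\mu\in M$,
\begin{gather}
U_\lambda U_\mu=Q(\lambda,\mu)U_{\lambda+\mu},\qquad E_\lambda F_\mu=Q(\mu,\lambda)F_\mu E_\lambda,\qquad r=\frac1{|N|}\sum_{\alpha\in M}U_\alpha,\label{UU}\\
r_1^{-1}U^2_{t\lambda}r_1=U^2_{t\lambda}U^1_\lambda,\qquad r_2^{-1}U^1_\lambda r_2=r_1U^2_\lambda r_1^{-1}=U^1_\lambda U^2_\lambda .\label{rU}
\end{gather}
\end{lemma}
\begin{proof}
The first two identities follow from the definitions. In the third, summation over $\chi$ forces $g=t(x-y)$, so that $v_x\otimes v_y$ goes to $v_y\otimes v_{y\tr x}$. For \eqref{rU}, evaluate on $v_x\otimes v_y\otimes v_{x'}$. Both sides of the first identity give
\[
\chi\big(y-x+t^{-1}(x'-y+g)\big)\,v_{x-t^{-1}g}\otimes v_y\otimes v_{x'+tg},
\]
and all three operators in the second give
$\chi(x'-x+t^{-1}g)\,v_{x-t^{-1}g}\otimes v_{y+g-t^{-1}g}\otimes v_{x'+g}$.
\end{proof}

\begin{defn}\label{frame}
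A \emph{frame} is a $t$-invariant set $\Sigma\subseteq M\setminus\{0\}$ that generates $M$ and satisfies
\[
Q(\mu,\lambda)=1\qquad\text{for all }\lambda,\mu\in\Sigma\text{ with }\mu\notin\{\lambda,t\lambda\}.
\]
A \emph{degree function} is a $t$-invariant map $d:\Sigma\to\Z_{>0}$.
\end{defn}

Let $O=\{\lambda_j=t^j\lambda_0:j\in\Z/k\Z\}$ be a $t$-orbit of length $k$ in a frame, so that $k\geq2$. Put $q=Q(\lambda_0,\lambda_0)$, and let $n$ be the order of $q$. Write $\alpha\in M$ as an integer combination of the elements of $\Sigma$, and let $a_j$ be the coefficient of $\lambda_j$. By \eqref{Qt},
\begin{equation}\label{mj}
Q(\alpha,\lambda_j)=q^{\,a_j-a_{j+1}} .
\end{equation}
The symbols $k,q,n,a_j$ depend on $O$, which we omit from the notation. Put
\[
\Lambda(n,k)=\Z[t]/(n,\,1+t+\dots+t^{k-1}).
\]

\begin{lemma}\label{decomp}
If $\Sigma$ is a frame, then $M\cong\bigoplus_O\Lambda(n,k)$, where $O$ runs over the $t$-orbits in $\Sigma$.
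\end{lemma}
\begin{proof}
Since $Q$ is non-degenerate and $\Sigma$ generates $M$, \eqref{mj} shows that $\alpha=0$ exactly when, in each orbit, all the $a_j$ are congruent modulo $n$.
\end{proof}

\subsection{The $R$-matrix of a frame}

For $i\in\Z$ define $(\xi;q)_i$ by $(\xi;q)_0=1$ and $(\xi;q)_{i+1}=(1-\xi q^i)(\xi;q)_i$. Given a frame and a degree function, put
\begin{equation}\label{Rmatrix}
W(\alpha;z)=\prod_{O}\ \prod_{j\in\Z/k\Z}\big(z^{d(O)};q\big)_{a_j-a_{j+1}},\qquad
\R_{\Sigma,d}(z)=\frac1{|N|}\sum_{\alpha\in M}W(\alpha;z)\,U_\alpha .
\end{equation}
We have $(\xi;q)_{i+n}=(1-\xi^n)(\xi;q)_i$, and in each orbit the integers $a_j-a_{j+1}$ add up to zero. Hence $W(\alpha;z)$ depends only on $\alpha$ and $z$.

\begin{lemma}\label{intertwine}
Let $\mu\in M$ and $R=\sum_\alpha\rho(\alpha)U_\alpha$, acting on two adjacent factors of a tensor power of $V$. Let $I$ be an invertible operator with $IU_\alpha=Q(\mu,\alpha)^{-1}U_\alpha I$ for all $\alpha$. Then, for a scalar $\xi$,
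\begin{equation}\label{int}
R\,(1+\xi U_\mu)\,I=(\xi+U_\mu)\,I\,R
\end{equation}
if and only if, for all $\alpha\in M$,
\begin{equation}\label{diff}
\big(1-\xi\,Q(\mu,\alpha+\mu)^{-1}\big)\,\rho(\alpha+\mu)=\big(1-\xi\,Q(\alpha,\mu)\big)\,\rho(\alpha).
\end{equation}
These conditions hold for $\rho=W(\,\cdot\,;z)$, $\mu\in\Sigma$ and $\xi=z^{d(\mu)}$.
\end{lemma}
\begin{proof}
Move $I$ to the right in \eqref{int} and compare the coefficients of $U_{\alpha+\mu}$. This gives \eqref{diff}. For $\mu=\lambda_j$, passing from $\alpha$ to $\alpha+\mu$ multiplies $W$ by
\[
\frac{1-\xi q^{\,a_j-a_{j+1}}}{1-\xi q^{\,a_{j-1}-a_j-1}} .
\]
This is \eqref{diff}, by \eqref{mj} and the identity $Q(\lambda_j,\beta)^{-1}=Q(\beta,\lambda_{j-1})$.
\end{proof}

\begin{thm}\label{existence}
For every frame $\Sigma$ and degree function $d$, the rational function $\R_{\Sigma,d}$ is a Baxterization of $r$.
\end{thm}
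\begin{proof}
Write $\R=\R_{\Sigma,d}$. Since $W(\alpha;0)=1$, we have $\R(0)=r$ by \eqref{UU}. The order of $(z^d;q)_i$ at $z=1$ is $\lceil i/n\rceil$. In each orbit the sum $\sum_j\lceil(a_j-a_{j+1})/n\rceil$ is non-negative, and it is zero only if all the differences are divisible by $n$. So $W(\alpha;1)=0$ for $\alpha\neq0$, and $\R(1)=|N|^{-1}\id$.

It remains to prove \eqref{YBE}. For $\mu\in\Sigma$ and non-zero numbers $u_1,u_2,u_3$, put $\xi_i=u_i^{d(\mu)}$ and
\begin{align*}
D_\mu(u_1,u_2,u_3)&=\big(\xi_3+\xi_2\,U^2_\mu+\xi_1\,U^1_\mu U^2_\mu\big)(\id\otimes\id\otimes F_\mu),\\
D'_\mu(u_1,u_2,u_3)&=\big(\xi_1^{-1}+\xi_2^{-1}U^1_{t\mu}+\xi_3^{-1}U^2_{t^2\mu}U^1_{t\mu}\big)(E_\mu\otimes\id\otimes\id).
\end{align*}
We claim that, for $i=1,2$, moving $\R_i(u_i/u_{i+1})$ from the left to the right of either operator interchanges $u_i$ and $u_{i+1}$. In each of the four cases, by \eqref{UU} and \eqref{Qt}, the term involving neither $u_i$ nor $u_{i+1}$ commutes with all the $U^i_\alpha$. The other two terms are covered by Lemma \ref{intertwine}, with the following data.
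\[
\begin{array}{c|c|c|c}
\text{operator}& i&\text{element of }\Sigma& I\\ \hline
D_\mu&1&\mu&U^2_\mu(\id\otimes\id\otimes F_\mu)\\
D_\mu&2&\mu&\id\otimes\id\otimes F_\mu\\
D'_\mu&1&t\mu&E_\mu\otimes\id\otimes\id\\
D'_\mu&2&t^2\mu&U^1_{t\mu}(E_\mu\otimes\id\otimes\id)
\end{array}
\]
This proves the claim.

Take $w=u_1/u_2$ and $z=u_2/u_3$, and let $Y$ and $Y'$ be the two sides of \eqref{YBE}. Each of them reverses the order of $u_1,u_2,u_3$. Therefore $Z=Y'^{-1}Y$ commutes with
\[
D_\mu(zw,z,1)\quad\text{and}\quad D'_\mu(1,w^{-1},z^{-1}w^{-1}).
\]
These are polynomials in $z$ and $w$, with constant terms $\id\otimes\id\otimes F_\mu$ and $E_\mu\otimes\id\otimes\id$.

Expand $Z=\sum Z_{\alpha\beta}(z,w)\,U^1_\alpha U^2_\beta$ in power series at the origin. If $Z-Z_{00}\neq0$, its homogeneous part of lowest degree commutes with both constant terms, for all $\mu\in\Sigma$. Conjugation by these terms multiplies $U^1_\alpha U^2_\beta$ by $Q(\mu,\beta)^{-1}$ and by $Q(\alpha,\mu)$, respectively. These numbers are all $1$ only when $\alpha=\beta=0$. So $Z$ is a scalar. Finally $\det Z=1$, and $Z(0,0)=\id$ by \eqref{braid}. Hence $Z=\id$.
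\end{proof}

\begin{thm}\label{complete}
The Baxterizations of $r$ are exactly the functions $\phi(z)\R_{\Sigma,d}(z)$, where $\Sigma$ is a frame, $d$ is a degree function, and $\phi$ is a scalar function with $\phi(0)=1$ and $\phi(1)\neq0$ for which the product is holomorphic.
\end{thm}
\begin{proof}
Scalar factors do not affect \eqref{YBE}, so these functions are Baxterizations. Conversely, let $\R$ be one. By \eqref{natural},
\[
T(z)=r^{-1}\R(z)=\sum_\lambda T_\lambda(z)U_\lambda,\qquad T_{t\lambda}=T_\lambda .
\]
Let $M^{(j)}$ be the subgroup generated by those $\lambda$ for which $T_\lambda$ has a non-zero Taylor coefficient of order at most $j$. It is $t$-invariant, and $M^{(0)}=0$. The operators $r$ and $U_\alpha$ are unitary, so $r^{-1}=|N|^{-1}\sum_\alpha U_\alpha^{-1}$. Thus $T_\lambda(1)\neq0$ for all $\lambda$, and $M^{(j)}=M$ for large $j$.

For $\lambda\neq0$ let $d(\lambda)$ be the least $j$ with $\lambda\in M^{(j)}$, and let $c_\lambda$ be the coefficient of $z^{d(\lambda)}$ in $T_\lambda$. The set $\Sigma=\{\lambda\neq0:c_\lambda\neq0\}$ is $t$-invariant and generates $M$. For $\lambda,\mu\in\Sigma$, take the coefficient of $w^{d(\lambda)}z^{d(\mu)}U^2_\mu U^1_\lambda$ in \eqref{TTT}. As in Proposition \ref{quadratic}, either the middle factor or the two outer factors contribute in order zero. By Lemma \ref{weyl} we get
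\[
c_\lambda c_\mu\big(Q(\mu,\lambda)-1\big)=\delta_{\mu,t\lambda}\,c_\lambda-\delta_{\mu,\lambda}\,c_\lambda Q(\lambda,\lambda).
\]
So $\Sigma$ is a frame, and $d$ is a degree function on it.

Now fix $\mu\in\Sigma$ and put $\xi=w^{d(\mu)}$. In \eqref{TTT} take the coefficient of $z^{d(\mu)}$, and keep the terms whose last tensor factor is $E_\mu$. As $\mu\notin M^{(d(\mu)-1)}$, only one of the two factors depending on $z$ can contribute in positive order. After division by $c_\mu$ this leaves
\[
T_1(w)\big(U^2_\mu+\xi\,r_2^{-1}U^1_\mu r_2\big)=\big(U^2_\mu+\xi\,r_1^{-1}U^2_\mu r_1\big)T_1(w).
\]
Multiplying on the left by $r_1$ and using \eqref{rU}, we obtain \eqref{int} with $R=\R_1(w)$ and $I=U^2_\mu$. So the coefficients of $\R(w)$ satisfy \eqref{diff} for every $\mu\in\Sigma$. For small $w$ these equations determine all the coefficients from that of $U_0$, because $\Sigma$ generates $M$. Hence $\R=\phi\R_{\Sigma,d}$ near $0$, and everywhere by analytic continuation.
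\end{proof}

\section{The classification}\label{sec5}

\noindent We now decide when a frame exists, which completes the main theorem. We then apply it to simple quandles and work out some examples.

\subsection{Existence of frames}

\begin{pro}\label{forms}
The module $M$ has a frame if and only if it is isomorphic to a direct sum of modules $\Lambda(n_i,k_i)$.
\end{pro}
\begin{proof}
One direction is Lemma \ref{decomp}. For the other, note that the primary components of $M$ are mutually orthogonal. So we may assume that $M=\bigoplus_i\Lambda(n_i,k_i)$, where all the $n_i>1$ are powers of one prime $p$. Since $1-t$ is invertible, $p$ divides no $k_i$. Thus $t$ has order prime to $p$.

Choose primitive $n_i$-th roots of unity $q_i$. Let $Q'$ be the orthogonal sum of the bicharacters
\[
Q'\Big(\sum_ja_jt^j,\sum_jb_jt^j\Big)=q_i^{\,\sum_j(a_j-a_{j+1})b_j}\qquad(j\in\Z/k_i\Z)
\]
on the summands. It is non-degenerate and satisfies \eqref{Qt}, and the elements $t^j$ of all the summands form a frame for it. It suffices to show that, for suitable $q_i$, some $\Z[t]$-automorphism of $M$ carries $Q'$ to $Q$. The symmetric bicharacter
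\[
\beta(\lambda,\mu)=Q(\lambda,\mu)Q(\mu,\lambda)=Q((1-t)\lambda,\mu)
\]
is non-degenerate and $t$-invariant, and it determines $Q$. Define $\beta'$ from $Q'$ in the same way. We have $M=M^-\oplus M^\circ$, orthogonally for both forms, where $t=-1$ on $M^-$ and $t-t^{-1}$ is invertible on $M^\circ$. If $p=2$ then $M^-=0$.

For odd $p$, a non-degenerate symmetric bicharacter on an abelian $p$-group is an orthogonal sum of cyclic ones \cite{Wall}. Apply this to $\beta$ on $M^-$. The summand $\Lambda(n_i,k_i)$ meets $M^-$ only for even $k_i$. The intersection is then cyclic of order $n_i$, generated by $\alpha=\sum_j(-t)^j$, and $\beta'(\alpha,\alpha)=q_i^{4k_i}$. This value runs over all primitive $n_i$-th roots of unity with $q_i$. So we can choose the $q_i$ to make $\beta$ and $\beta'$ isometric on $M^-$.

Let $\mathcal A=\End_{\Z[t]}(M^\circ)$, with radical $\mathcal J$, and let $*$ denote the adjoint for $\beta$. Then $\beta'(\lambda,\mu)=\beta(h\lambda,\mu)$ on $M^\circ$ for a unit $h=h^*$ of $\mathcal A$, and we need a unit $a$ with $a^*ha=1$. The ring $\mathcal A/\mathcal J$ is a product of matrix algebras over finite fields. As $t^*=t^{-1}$ and $t-t^{-1}$ is a central unit, the involution either swaps a factor with another or is non-trivial on its centre. Non-degenerate Hermitian forms over finite fields have orthonormal bases, so $a$ exists modulo $\mathcal J$.

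We may thus assume $h=1+\epsilon$ with $\epsilon=\epsilon^*\in\mathcal J^j$, $j\geq1$. The central element $\eta=t(t-t^{-1})^{-1}$ satisfies $\eta+\eta^*=1$, and so
\[
(1-\eta\epsilon)^*\,h\,(1-\eta\epsilon)\in1+\mathcal J^{2j}.
\]
Since $\mathcal J$ is nilpotent, finitely many such steps give $a$.
\end{proof}

\begin{thm}\label{main}
A finite faithful connected rack is Baxterizable if and only if it is isomorphic to an affine quandle $\Aff(N,t)$ satisfying \eqref{criterion}. In that case its Baxterizations are, up to scalar factors, the $R$-matrices \eqref{Rmatrix}.
\end{thm}
\begin{proof}
Combine Theorems \ref{affine}, \ref{existence} and \ref{complete} with Proposition \ref{forms}.
\end{proof}

\begin{cor}\label{general}
Let $(X,r)$ be a left non-degenerate solution whose rack is faithful and connected. If $r$ has a Baxterization, then its rack is affine and satisfies \eqref{criterion}. Up to scalar factors, the Baxterizations of $r$ are the functions $J^{-1}\R_{\Sigma,d}(z)J$ that satisfy conditions (1) and (2) of Proposition \ref{twist}.
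\end{cor}
\begin{proof}
This follows from Theorem \ref{main} and Proposition \ref{twist}.
\end{proof}

\subsection{Simple quandles $\&$ examples}

A quandle is \emph{simple} if it has no non-trivial proper quotient. A simple quandle with more than two elements is faithful and connected \cite{Joyce}.

\begin{thm}\label{simple}
A finite simple quandle with more than two elements is Baxterizable if and only if it is isomorphic to $\Aff(\F_p(t),t)$, where $t\in\overline{\F}_p^{\,\times}$ has prime order $k$ and the residues of $p$ and $-1$ generate $(\Z/k\Z)^\times$.
\end{thm}
\begin{proof}
By Theorem \ref{affine} we may assume that the quandle is $\Aff(N,t)$. Submodules of $N$ give quotients, so $N$ is a simple module, that is, a finite field $\F_p(t)$. Let $k$ be the order of $t$. Then $M$ is the sum of two simple modules, whose eigenvalues are the $t^{p^i}$ and the $t^{-p^i}$.

The eigenvalues on a summand $\Lambda(p,k_i)$ are the $k_i$-th roots of unity other than $1$, each occurring once. If \eqref{criterion} holds, they are all of the form $t^{\pm p^i}$. Hence $k_i=k$ is prime, and $p$ and $-1$ generate $(\Z/k\Z)^\times$.

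Conversely, assume these conditions. If $-1$ is a power of $p$ modulo $k$, then $M\cong\Lambda(p,k)^2$. Otherwise $M\cong\Lambda(p,k)$.
\end{proof}

\begin{exa}\hspace{1mm}
\begin{enumerate}
\item If $G$ has trivial centre and $[G,G]$ is not abelian, no generating conjugacy class of $G$ is Baxterizable. This covers all non-trivial classes in non-abelian finite simple groups, and the transpositions of the symmetric group of degree at least $4$.

\item The dihedral quandle $\Aff(\Z/n\Z,-1)$, with $n$ odd, has $M\cong\Lambda(n,2)^2$. Each orbit contributes a factor $(z;q)_i(z;q)_{-i}$ when $d=1$. This is the Fateev--Zamolodchikov weight, in agreement with \cite{FZ, FDIL}.

\item Theorem \ref{simple} applies to $(p,k)=(2,7)$, $(3,11)$ and $(2,23)$. The quandles have $8$, $243$ and $2048$ elements. They are the even-like subcodes of the Hamming code and of the two Golay codes, with $t$ the cyclic shift.

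\item The quandle $\Aff(\F_5,2)$ is not Baxterizable, since $2$ has order $4$. Its product with $\Aff(\F_5,-1)$ is Baxterizable, since then $M\cong\Lambda(5,4)\oplus\Lambda(5,2)$. So the property passes neither to subquandles nor to quotients.
\end{enumerate}
\end{exa}

\end{document}
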